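\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\widehat{h}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{An Elementary Count of Small Points for Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a rational map of degree $d \geq 2$ over a number field $K$, with at most $s$ bad places, the archimedean ones included. Yap proved that only $O_d(s \log 2s)$ points of $\bb{P}^1(K)$ have canonical height below $c(d)/s$ times the moduli height of $f$. His proof degenerates sequences of rational maps along an ultrafilter and is ineffective. We give a short, elementary and effective proof, with the bound $2^{41} d^5 s \log_2(2s)$. The main step is to choose coordinates from a nearly extremal pair of points of the homogeneous filled Julia set, and to apply Baker's Vandermonde inequality after adjoining points on a large circle.
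\end{abstract}

\maketitle

\section{Introduction}
Let $f: \bb{P}^1 \to \bb{P}^1$ be a rational map of degree $d \geq 2$ defined over a number field $K$, with canonical height $\h_f$. For fixed $f$, Baker \cite[Theorem 1.14]{Bak06} bounded the number of points of small height in an extension of $K$ in terms of its degree. For polynomials, Benedetto \cite{Ben07} bounded the number of $K$-rational preperiodic points, and Looper \cite{Loo19} bounded the positive values of $\h_f$ from below, in terms of the number of bad places. Yap \cite{Yap25} extended both results to rational maps by making Baker's bound uniform in $f$. The purpose of this paper is to give a simple proof of Yap's theorem.

Write $\langle f \rangle$ for the class of $f$ in the moduli space $\rat_d$ of conjugacy classes, and fix an ample height $h_{\rat_d}$ on this space. We call a place $v$ \emph{bad} if it is archimedean, or if no conjugate of $f$ over $\bb{C}_v$ has good reduction.

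\begin{theorem}[{\cite[Theorems 1.1 and 7.1]{Yap25}}] \label{Main1}
For each $d \geq 2$ there is a constant $c_1 > 0$ with the following property. If $K$ is any number field and $f \in K(z)$ has degree $d$ and at most $s$ bad places, then
$$
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq \frac{c_1}{s} \max\{1, h_{\rat_d}(\langle f \rangle)\} \right\} \leq 2^{41} d^5 s \log_2(2s).
$$
\end{theorem}

In \cite{Yap25} the right side is $c_2 s \log s$ with $c_2$ depending on $d$. Our bound has this form for $s \geq 2$. For $s = 1$ one has to read $\log s$ as $\log 2s$, as the map $z^2$ over $\bb{Q}$ shows. The constants of \cite{Yap25} are ineffective, whereas our $c_1$ can be computed from a presentation of the height $h_{\rat_d}$. Theorem \ref{Explicit} is a version in which all constants are numerical, and it covers function fields too. As in \cite{Yap25}, a lower bound for the canonical height follows.

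\begin{theorem}[{\cite[Theorems 1.2 and 7.2]{Yap25}}] \label{Main2}
For each $d \geq 2$ there is a constant $c_3 > 0$ such that, with $K, f, s$ as above, every $x \in \bb{P}^1(K)$ with $\h_f(x) \neq 0$ satisfies
$$
\h_f(x) \geq d^{-c_3 s \log (2s)} \max\{1, h_{\rat_d}(\langle f \rangle)\}.
$$
\end{theorem}

We now describe the proof. At each place there is an Arakelov--Green function $g_f(x,y)$, whose definition is recalled in Section \ref{sec: Green}. For a set $Z$ of $n \geq 2$ points, consider the average
$$
E(Z) = \frac{1}{n(n-1)} \sum_{\substack{z, z' \in Z \\ z \neq z'}} g_f(z,z').
$$
The weighted sum of these averages over all places is twice the mean canonical height of $Z$. Baker showed that each of them is almost non-negative when $n$ is large. It therefore suffices to find, among many given points, a subset whose average is large at one place. We measure its size against
$$
\lambda = -\tfrac{1}{2} \inf_{x,y} g_f(x,y) + 3 \eps,
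$$
where $\eps = \log 2$ over $\bb{C}$ and $\eps = 0$ over a non-archimedean field.

\begin{theorem} \label{Local}
Let $k$ be $\bb{C}$ with its usual absolute value, or an algebraically closed field with a non-trivial non-archimedean absolute value. Let $f \in k(z)$ have degree $d \geq 2$ and let $m \geq 3$ be an integer. Then every set of $2^{28} d^m$ points of $\bb{P}^1(k)$ contains a set $Z$ of $8d^m$ points with
$$
E(Z) \geq \left( \frac{1}{20 d^3} - \frac{6m}{d^{m-1}} \right) \lambda.
$$
\end{theorem}

This takes the place of \cite[Theorem 1.3]{Yap25}, which covers $\bb{P}^1(k)$ by a bounded number of sets on which $g_f$ is large pointwise. That theorem is the difficult part of \cite{Yap25}. Its proof extends the ultrafilter degenerations of Luo \cite{Luo21, Luo22} and Favre--Gong \cite{FG24} to varying fields, establishes semicontinuity of $g_f$ on a Berkovich line over a Banach ring, and applies Baker's positivity theorem \cite{Bak09} to the limit map. The method has since had further applications \cite{LY26, GY26}. We neither use nor reprove the pointwise statement. The count only requires an average, and for an average none of these tools is needed.

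To prove Theorem \ref{Local}, we move a pair of points that nearly minimizes $g_f$ to $0$ and $\infty$. Factoring the numerator and denominator of $f$ shows that their coefficients are then bounded in terms of $\lambda$. By symmetry we may take $Z$ in the unit disc. Apart from the archimedean constants, the mean of $2g_f(z,\infty)$ over $Z$ is then at most about $E(Z) - 2\lambda$. If $E(Z)$ were small, adjoining a few points near $\infty$ would produce a set whose average is more negative than Baker's inequality allows.

Several ideas come from earlier work. The global argument is that of Baker \cite{Bak06}, who follows Hindry--Silverman \cite{HS88}, in the form used in \cite{Yap25}. For polynomials, Benedetto \cite{Ben07} already measured bad reduction by the diameter of the filled Julia set, and cut this set into two pieces at the worst place. Our $\lambda$ is a homogeneous version of his logarithmic diameter. Baker \cite[Remark 2.2]{Bak06} noted that his inequality may be optimized over unimodular changes of coordinates, and choosing a basis by maximizing a determinant is the device in Auerbach's lemma. Adjoining points is a discrete form of the variational argument in Frostman's theorem. It is close in spirit to the energy estimates of Favre--Rivera-Letelier \cite{FRL06}.

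We assume only the basic properties of resultants, escape rates and heights, and the existence of $\rat_d$. In particular, we include a proof of Baker's inequality.

\section{Arakelov--Green Functions and Heights} \label{sec: Green}

\subsection{Lifts and Escape Rates}
Let $k$ and $f$ be as in Theorem \ref{Local}. The group $|k^{\times}|$ is dense in $\bb{R}_{>0}$, and $|a+b| \leq e^{\eps} \max\{|a|,|b|\}$ for $a,b \in k$. On $k^2$ we use the notation
$$
\|x\| = \max\{|x_0|,|x_1|\}, \quad x \wedge y = x_0y_1 - x_1y_0, \quad e_0 = (1,0), \quad e_1 = (0,1).
$$
For a binary form $P$, let $|P|$ be the sum of the absolute values of its coefficients in the archimedean case, and their maximum otherwise. This norm is submultiplicative. A \emph{lift} of $f$ is a pair $F = (P,Q)$ of forms of degree $d$ inducing $f$, and we put $|F| = \max\{|P|,|Q|\}$. If $G$ is another pair of forms, then
\begin{equation} \label{eq: Norms}
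\|F(x)\| \leq |F| \, \|x\|^d, \qquad |F \circ G| \leq |F| \, |G|^d, \qquad |\Res(F)| \leq |F|^{2d}.
\end{equation}
Here $\Res(F)$ is the $2d \times 2d$ Sylvester determinant. It is an irreducible integer polynomial in the coefficients of $F$, and is invariant under conjugation by $\SL_2$. If $P(x) = \prod_{i=1}^d (x \wedge \alpha_i)$ with $\alpha_i \in k^2$, then $\Res(F) = \pm \prod_{i=1}^d Q(\alpha_i)$.

We recall some standard facts from \cite{BR06} and \cite[\S 1.2]{Bak06}. The escape rate
$$
H(x) = H_F(x) = \lim_{n \to \infty} d^{-n} \log \|F^n(x)\|
$$
exists on $k^2 \setminus \{0\}$, differs from $\log \|x\|$ by a bounded function, and satisfies
$$
H(cx) = H(x) + \log|c|, \qquad H(F(x)) = d H(x).
$$
The Arakelov--Green function is
$$
g_f(x,y) = -\log|x \wedge y| + H(x) + H(y) - \frac{\log|\Res(F)|}{d(d-1)}.
$$
It depends only on $f$ and on the images of $x,y$ in $\bb{P}^1(k)$, and it is bounded below. Thus we may set
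$$
\Delta = -\inf_{x,y} g_f(x,y), \qquad \lambda = \frac{\Delta}{2} + 3\eps.
$$
For $\gamma \in \SL_2(k)$ we have $H_{\gamma^{-1} F \gamma} = H_F \circ \gamma$. Hence $g_f$, $\Delta$ and $\lambda$ do not depend on the choice of coordinate on $\bb{P}^1$. When $|\Res(F)| = 1$, the number $e^{\Delta}$ is the supremum of $|x \wedge y|$ over the homogeneous filled Julia set $\{H \leq 0\}$.

\subsection{Extremal Coordinates}
All of our local estimates are made in the following coordinates.

\begin{proposition} \label{Coordinates}
We have $\lambda \geq \eps$. For every $\eta > 0$, some conjugate of $f$ has a lift $F$ with $|\Res(F)| = 1$ such that
\begin{enumerate}
\item[(a)] $H(e_i) \leq -\lambda + 3\eps + \eta$ for $i = 0,1$;
\item[(b)] $\log |F| \leq (d-1)(\lambda + \eta)$;
\item[(c)] $\bigl| H(x) - \log\|x\| \bigr| \leq \lambda + \eta$ for all $x \neq 0$.
\end{enumerate}
\end{proposition}

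\begin{proof}
Put $\delta = \eta/3$ and scale a lift $F$ so that $|\Res(F)| = 1$. By the definition of $\Delta$, there are $a,b \in k^2$ with $a \wedge b = 1$ and $H(a) + H(b) < -\Delta + \delta$. Replacing $(a,b)$ by $(ca, c^{-1}b)$ for a suitable $c \in k^\times$, we may assume that $|H(a) - H(b)| < \delta$. After conjugating $F$ by the matrix with columns $a$ and $b$, we have
\begin{equation} \label{eq: Basis}
H(e_i) \leq -\Delta/2 + \delta \qquad (i = 0,1),
\end{equation}
which gives (a). The coordinates of $x$ are $\pm x \wedge e_i$, and $\log|x \wedge e_i| \leq H(x) + H(e_i) + \Delta$ because $g_f \geq -\Delta$. Therefore
\begin{equation} \label{eq: Radius}
\log\|x\| \leq H(x) + \Delta/2 + \delta.
\end{equation}

Write $F = (P,Q)$ and factor $P(x) = \prod_{i=1}^d (x \wedge \alpha_i)$. Since $F(\alpha_i) = Q(\alpha_i) e_1$, we have $dH(\alpha_i) = \log|Q(\alpha_i)| + H(e_1)$. Summing over $i$ and using $\prod_i |Q(\alpha_i)| = 1$, we obtain $\sum_i H(\alpha_i) = H(e_1)$. By \eqref{eq: Radius} and \eqref{eq: Basis},
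\begin{align*}
\log|P| \leq \sum_{i=1}^d (\log\|\alpha_i\| + \eps) &\leq H(e_1) + d(\Delta/2 + \delta + \eps) \\
&\leq (d-1)\Delta/2 + (d+1)\delta + d\eps \leq (d-1)(\lambda - \eps + \eta),
\end{align*}
where the last step uses $d+1 \leq 3(d-1)$ and $d \leq 2(d-1)$. The same bound holds for $Q$, and this proves (b). As $|F| \geq 1$ by \eqref{eq: Norms}, it also gives $\lambda - \eps + \eta \geq 0$ for every $\eta > 0$, so that $\lambda \geq \eps$.

Finally, iterating the first inequality of \eqref{eq: Norms} gives $H(x) \leq \log\|x\| + \frac{1}{d-1}\log|F|$. Together with (b) and \eqref{eq: Radius}, this proves (c).
\end{proof}

\subsection{Global Heights}
Let $K$ be a number field or the function field of a curve. Fix positive weights $N_v$ for which the product formula $\sum_v N_v \log|a|_v = 0$ holds, and define all heights with these weights. For a number field, $|\cdot|_v$ extends a standard absolute value of $\bb{Q}$ and $N_v = [K_v:\bb{Q}_v]/[K:\bb{Q}]$. A subscript $v$ indicates that we work over $k = \bb{C}_v$, the completed algebraic closure of $K_v$.

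Let $f \in K(z)$ have degree $d \geq 2$. With lifts taken over $K$, the canonical height is $\h_f = \sum_v N_v H_{F,v}$. Hence for a set $Z \subseteq \bb{P}^1(K)$ of $n \geq 2$ points, the product formula gives
\begin{equation} \label{eq: Global}
\sum_v N_v E_v(Z) = \frac{2}{n} \sum_{z \in Z} \h_f(z).
\end{equation}

If $v$ is not bad, then a conjugate of $f$ has a lift with $|F|_v = |\Res(F)|_v = 1$. For this lift $\|F(x)\|_v = \|x\|_v^d$, so $H_{F,v} = \log\|\cdot\|_v$ and $g_{f,v} \geq 0$. Thus $\lambda_v \leq 0$, and so $\lambda_v = 0$ by Proposition \ref{Coordinates}. We may therefore define
$$
\Lambda(f) = \sum_v N_v \lambda_v,
$$
a sum of non-negative terms supported on the bad places. It dominates the moduli height, by the same evaluation of invariants that is used for the minimal resultant in \cite[\S 2.2]{Yap25}.

\begin{proposition} \label{Moduli}
There is a constant $C > 0$, depending only on $d$ and the chosen height $h_{\rat_d}$, such that over every number field
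$$
\max\{1, h_{\rat_d}(\langle f \rangle)\} \leq C \Lambda(f).
$$
Over a function field, $\Lambda(f) > 0$ unless $f$ is isotrivial.
\end{proposition}

\begin{proof}
By Silverman \cite{Sil98}, the quotient $\rat_d$ of $\Rat_d = \bb{P}^{2d+1} \setminus \{\Res = 0\}$ by $\SL_2$ is an affine scheme of finite type over $\bb{Z}$, whose geometric points are the conjugacy classes. Fix generators $j_1, \ldots, j_{\ell}$ of its coordinate ring. They are conjugation invariants of the form $j_i(f) = I_i(F)/\Res(F)^{\nu}$, where $I_i$ is a homogeneous integer polynomial of degree $2d\nu$.

At a place $v$, evaluate $j_i$ on the lift given by Proposition \ref{Coordinates} and let $\eta \to 0$. By (b) and $\eps_v \leq \lambda_v$, we get
$$
\log^+|j_i(f)|_v \leq 2d\nu(d-1)\lambda_v + C_0 \eps_v \leq C_1 \lambda_v,
$$
with $C_0, C_1$ depending only on $d$ and the $I_i$. So the point $j(f) = [1:j_1(f): \cdots : j_{\ell}(f)]$ has Weil height $h(j(f)) \leq C_1 \Lambda(f)$. Over a function field, $\Lambda(f) = 0$ therefore forces every $j_i(f)$ to be constant, which means that $f$ is isotrivial.

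Up to a positive factor and a bounded function, $h_{\rat_d}$ is the pullback of the Weil height under a morphism from $\rat_d$ to a projective space. On each member of a finite open cover this morphism is given by polynomials in the $j_i$, and so $h_{\rat_d}(\langle f \rangle) \leq C_2(1 + h(j(f)))$. Over a number field the archimedean places give $\Lambda(f) \geq \log 2$, and the result follows.
\end{proof}

\section{Averages of Arakelov--Green Functions}
In this section $k$ and $f$ are as in Theorem \ref{Local}, and we put $\theta_m = 3m/d^{m-1}$.

\subsection{Baker's Inequality}
The next statement is \cite[Corollary 2.3]{Bak06} written in extremal coordinates. The proof is Baker's Vandermonde argument.

\begin{proposition} \label{Baker}
If $m \geq 1$ and $Z \subseteq \bb{P}^1(k)$ is a finite set of at least $d^m$ points, then $E(Z) \geq -\theta_m \lambda$.
\end{proposition}

\begin{proof}
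Let $q = d^m$. As $E(Z)$ is the mean of $E(Z')$ over the subsets $Z' \subseteq Z$ of size $q$, we may assume that $Z$ has exactly $q$ points. Take $F = (P,Q)$ as in Proposition \ref{Coordinates}, and lift the points of $Z$ to $x_1, \ldots, x_q \in k^2$. Let $\phi_1, \ldots, \phi_q$ be the products
$$
\mu_0 \cdot (\mu_1 \circ F) \cdots (\mu_{m-1} \circ F^{m-1}),
$$
where each $\mu_i$ runs over the $d$ monomials of degree $d-1$. These are forms of degree $q-1$.

We claim that their coefficient matrix has determinant $\pm \Res(F)^t$ for some integer $t$. It suffices to check this when the coefficients of $F$ are indeterminates. Let $R$ be the ring generated over $\bb{Z}$ by these coefficients and $\Res(F)^{-1}$, and let $V_n$ be the module of forms of degree $n$ over $R$. The Sylvester matrix is invertible over $R$, so $V_n = P V_{n-d} + Q V_{n-d}$ for $n = 2d-1$, and hence for all $n \geq 2d-1$. Applying this repeatedly, we see that $V_{dl-1}$ is spanned by the forms $\mu \cdot (\phi \circ F)$ with $\mu \in V_{d-1}$ and $\phi \in V_{l-1}$. By induction on $m$, the $\phi_i$ span $V_{q-1}$. The determinant is thus a unit of $R$, and the claim follows from the irreducibility of $\Res$.

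Since $|\Res(F)| = 1$, Vandermonde's formula now gives $|\det(\phi_i(x_j))|^2 = \prod_{i \neq j} |x_i \wedge x_j|$. By Proposition \ref{Coordinates}(c),
$$
\log|\phi_i(x)| \leq (d-1) \sum_{l=0}^{m-1} \log\|F^l(x)\| \leq (q-1)H(x) + (d-1)m(\lambda + \eta).
$$
Hadamard's inequality, or the ultrametric inequality, then yields
$$
\sum_{i \neq j} \log|x_i \wedge x_j| \leq 2(q-1) \sum_{j} H(x_j) + 2q(d-1)m(\lambda + \eta) + \eps q \log_2 q.
$$
As $\eps \leq \lambda$ and $\log_2 q \leq (d-1)m$, this implies $(q-1)E(Z) \geq -(d-1)m(3\lambda + 2\eta)$. Now let $\eta \to 0$ and use $q - 1 \geq (d-1)d^{m-1}$.
\end{proof}

\subsection{Adjoining Points Near Infinity}
We now deduce Theorem \ref{Local} by applying Proposition \ref{Baker} to a slightly larger set.

\begin{proof}[Proof of Theorem \ref{Local}]
If $\lambda = 0$, any subset of the right size will do by Proposition \ref{Baker}. So assume that $\lambda > 0$, and take the coordinates of Proposition \ref{Coordinates} with $\eta = \lambda/5$. Put
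$$
D = d^3 \geq 8, \qquad M = d^{m-3}, \qquad n = 8DM = 8d^m.
$$
We identify $z \in k$ with $[z:1]$ and write $u(z) = H(z,1)$, so that
$$
g_f(z,z') = u(z) + u(z') - \log|z - z'|.
$$

\emph{Step 1: the set $Z$.} Properties (a)--(c) are preserved when the two coordinates are exchanged. We may thus assume that at least half of the given points, that is $2^{24} n$ of them, lie in the disc $|z| \leq 1$. Among these there is a set $Z$ of $n$ points with $\log|z - z'| \leq -10\eps$ for all $z,z' \in Z$. Indeed, any $n$ of them will do in the non-archimedean case, and over $\bb{C}$ the disc is covered by $2^{24}$ squares of side $2^{-11}$. If $\bar{u}$ denotes the mean of $u$ over $Z$, then
\begin{equation} \label{eq: Mean}
2\bar{u} + 10\eps \leq E(Z).
\end{equation}

\emph{Step 2: the function $u$ near infinity.} We claim that
\begin{equation} \label{eq: Infinity}
u(y) \leq \log|y| - \frac{\lambda}{2} + 4\eps \qquad \text{whenever } \log|y| \geq 2D\lambda.
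\end{equation}
Let $G = F^3$, which has degree $D$, and put $\beta = -\frac{4}{5}\lambda + 3\eps$. By (c) and (a),
$$
\log\|G(1,0)\| \leq D H(e_0) + \tfrac{6}{5}\lambda \leq D\beta + \tfrac{6}{5}\lambda.
$$
By \eqref{eq: Norms} and (b), we have $\log|G| \leq (1 + d + d^2)\log|F| \leq \frac{6}{5}D\lambda$. For $t = 1/y$ we have $|t| \leq 1$, and therefore
$$
\log\|G(1,t) - G(1,0)\| \leq \log|t| + \log|G| \leq -\tfrac{4}{5}D\lambda \leq D\beta.
$$
Combining these two bounds and using (c) again, we get
$$
D H(1,t) = H(G(1,t)) \leq \log\|G(1,t)\| + \tfrac{6}{5}\lambda \leq D\beta + \tfrac{12}{5}\lambda + \eps.
$$
Since $D \geq 8$, it follows that $H(1,t) \leq \beta + \frac{3}{10}\lambda + \eps = -\frac{\lambda}{2} + 4\eps$. This is \eqref{eq: Infinity}, because $u(y) = \log|y| + H(1,t)$.

\emph{Step 3: the auxiliary points.} Choose $\zeta_1, \ldots, \zeta_M \in k$ with $|\zeta_i| = 1$ and $\prod_{i \neq j}|\zeta_i - \zeta_j| \geq 1$. Over $\bb{C}$ we take the $M$-th roots of unity. Otherwise we take units in distinct residue classes, the residue field being infinite. Choose $c \in k$ such that $r = \log|c|$ lies in $[2D\lambda, 3D\lambda]$, and let $Y = \{c\zeta_1, \ldots, c\zeta_M\}$. This set is disjoint from $Z$. By \eqref{eq: Infinity} and $8\eps \leq D\lambda$,
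$$
\sum_{\substack{y,y' \in Y \\ y \neq y'}} g_f(y,y') \leq M(M-1)(r - \lambda + 8\eps) \leq 4DM^2\lambda = \frac{nM\lambda}{2}.
$$
For $z \in Z$ and $y \in Y$, we have $|z| \leq 1$ and $\log |y| = r > \eps$, so $\log|y - z| \geq r - \eps$. Hence $g_f(z,y) \leq u(z) - \frac{\lambda}{2} + 5\eps$ by \eqref{eq: Infinity}, and \eqref{eq: Mean} gives
$$
2\sum_{z \in Z} \sum_{y \in Y} g_f(z,y) \leq nM(2\bar{u} - \lambda + 10\eps) \leq nM(E(Z) - \lambda).
$$
The pairs inside $Z$ contribute $n(n-1)E(Z)$. Adding the three contributions and applying Proposition \ref{Baker} to $Z \cup Y$, we obtain
$$
-(n+M)(n+M-1)\theta_m\lambda \leq n(n+M-1)E(Z) - \frac{nM\lambda}{2}.
$$
Since $n + M \leq 10DM \leq 2n$, we conclude that
\[
E(Z) \geq \left( \frac{M}{2(n+M-1)} - \frac{n+M}{n}\,\theta_m \right)\lambda \geq \left( \frac{1}{20D} - 2\theta_m \right)\lambda. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}
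Both theorems come from the following explicit count.

\begin{theorem} \label{Explicit}
Let $K$ be a number field or the function field of a curve. Suppose that $f \in K(z)$ has degree $d \geq 2$ and at most $s$ bad places, and in the function field case that it is not isotrivial. Then
$$
\# \left\{ x \in \bb{P}^1(K) \mid \h_f(x) \leq \frac{\Lambda(f)}{100 d^3 s} \right\} \leq 2^{41} d^5 s \log_2(2s).
$$
\end{theorem}

\begin{proof}
By Proposition \ref{Moduli}, $\Lambda = \Lambda(f)$ is positive. At most $s$ of its terms are non-zero, so $N_w \lambda_w \geq \Lambda/s$ for some place $w$. Let $m$ be the least positive integer with $d^{m-4} \geq 240ms$. Then $m \geq 5$ and $2\theta_m \leq 1/(40d^3s)$.

Suppose that our set contains $2^{28}d^m$ points, and let $Z$ be the subset that Theorem \ref{Local} provides at $w$. Using Proposition \ref{Baker} at all other places, we deduce from \eqref{eq: Global} that
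$$
\frac{\Lambda}{50d^3s} \geq \sum_v N_v E_v(Z) \geq \frac{N_w\lambda_w}{20d^3} - 2\theta_m\Lambda \geq \frac{\Lambda}{40d^3s},
$$
which is impossible. So the set has fewer than $2^{28}d^m$ points.

It remains to bound $d^m$. The minimality of $m$ gives $d^{m-5} < 240ms$. Since $d \geq 2$ and $m \leq 2^{m/2}$, we get $2^{m/2} < 2^{13}s$, and so $m < 26\log_2(2s)$. Thus $d^m < 240 m s d^5 < 2^{13}d^5s\log_2(2s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Take $c_1 = 1/(100d^3C)$, with $C$ as in Proposition \ref{Moduli}, and apply Theorem \ref{Explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $B$ be the integer part of $2^{41}d^5s\log_2(2s)$. If $\h_f(x) \neq 0$, then the $B+1$ points $x, f(x), \ldots, f^B(x)$ are distinct and have canonical height at most $d^B\h_f(x)$. By Theorem \ref{Main1},
$$
d^B \h_f(x) > \frac{c_1}{s}\max\{1, h_{\rat_d}(\langle f \rangle)\}.
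$$
It suffices to choose $c_3$ so large that $sd^B/c_1 \leq d^{c_3s\log(2s)}$ for all $s \geq 1$.
\end{proof}

Theorem \ref{Explicit} also contains the function field result \cite[Theorem 7.3]{Yap25}. That result is stated with the minimal resultant height
$$
h_{\res}(f) = \sum_v N_v \inf_F \log \frac{|F|_v^{2d}}{|\Res(F)|_v},
$$
where $F$ runs over the lifts of the conjugates of $f$ over $\bb{C}_v$, and Proposition \ref{Coordinates}(b) shows that $h_{\res}(f) \leq 2d(d-1)\Lambda(f)$.

\begin{thebibliography}{FRL06}

\bibitem[Bak06]{Bak06}
M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem[Bak09]{Bak09}
M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem[BR06]{BR06}
M. Baker and R. Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 625--688.

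\bibitem[Ben07]{Ben07}
R. L. Benedetto, \emph{Preperiodic points of polynomials over global fields}, J. Reine Angew. Math. \textbf{608} (2007), 123--153.

\bibitem[FG24]{FG24}
C. Favre and C. Gong, \emph{Non-Archimedean techniques and dynamical degenerations}, arXiv:2406.15892.

\bibitem[FRL06]{FRL06}
C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem[GY26]{GY26}
C. Gong and J. W. Yap, \emph{Non-Archimedean rigidity and uniformity for common preperiodic points}, arXiv:2607.19252.

\bibitem[HS88]{HS88}
M. Hindry and J. H. Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem[Loo19]{Loo19}
N. Looper, \emph{A lower bound on the canonical height for polynomials}, Math. Ann. \textbf{373} (2019), 1057--1074.

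\bibitem[LY26]{LY26}
N. Looper and J. W. Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem[Luo21]{Luo21}
Y. Luo, \emph{Limits of rational maps, $\bb{R}$-trees and barycentric extension}, Adv. Math. \textbf{393} (2021).

\bibitem[Luo22]{Luo22}
Y. Luo, \emph{Trees, length spectra for rational maps via barycentric extensions, and Berkovich spaces}, Duke Math. J. \textbf{171} (2022), 2943--3001.

\bibitem[Sil98]{Sil98}
J. H. Silverman, \emph{The space of rational maps on $\bb{P}^1$}, Duke Math. J. \textbf{94} (1998), 41--77.

\bibitem[Yap25]{Yap25}
J. W. Yap, \emph{On the number of small points for rational maps}, arXiv:2510.12039.

\end{thebibliography}

\end{document}
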